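\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\from}{\colon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Ergodic maps and cup products]{A short proof that ergodic maps of nilpotent Lie groups preserve cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli and Young proved that averaging the pullback by an ergodic map between simply connected nilpotent Lie groups gives a homomorphism of cohomology algebras, and an isomorphism when the map is a quasi-isometry. We give a short proof of their theorem from textbook facts. Multiplicativity comes from the mean ergodic theorem and the fact that a bounded polynomial is constant. Bijectivity comes from a mass transport identity and Poincar\'e duality. The proof uses no group cohomology, no vanishing theorem for unitary representations, and no asymptotic cones.
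\end{abstract}

\maketitle

\section{Introduction}

Which algebraic features of a nilpotent group can be seen in its large-scale geometry? By work of Pansu \cite{Pansu83,Pansu89}, the associated graded group is one. Cohomology provides others. Shalom \cite{Shalom} proved that quasi-isometric finitely generated nilpotent groups have equal Betti numbers, Sauer \cite{Sauer} proved that their real cohomology algebras are isomorphic, and Gotfredsen and Kyed \cite{GK} proved the same for all simply connected nilpotent Lie groups. Antonelli and Young \cite{AY} then realized such an isomorphism as an averaged pullback of differential forms, and showed that this construction is multiplicative for a large class of maps that need not be quasi-isometries. Recent applications of the cohomology isomorphism \cite{MST,Burago} rely on the induction theory of \cite{GK}.

Our purpose is to give a shorter and more elementary proof of the theorems of \cite{AY}. To state them, let $G$ and $H$ be simply connected nilpotent Lie groups with left-invariant Riemannian metrics and Lie algebras $\g$ and $\h$. We write $C^*(\g)=\wedge^*\g^*$ for the complex of real left-invariant forms on $G$, $H^*(\g)$ for its cohomology, and $B_r$ for the closed ball of radius $r$ about the identity $e$.

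Let $Y_0=Y_0(G,H)$ consist of the smooth maps $f\from G\to H$ that have bounded derivatives and satisfy $f(e)=e$ (see Section~\ref{sec:ergodic}). The group $G$ acts on $Y_0$ on the right by
\[
(f\cdot g)(x):=f(g)^{-1}f(gx),
\]
and each orbit closure $K_f:=\overline{f\cdot G}$ is compact. Following \cite{AY}, we call $\psi\in Y_0$ an \emph{ergodic map} if $K_\psi$ carries an ergodic invariant probability measure $\mu$, the \emph{limit measure} of $\psi$, such that
\begin{equation}\label{eq:ergodic}
\lim_{r\to\infty}\fint_{B_r}A(\psi\cdot g)\ud g=\int_{K_\psi}A\ud\mu
\qquad\text{for all }A\in C(K_\psi).
\end{equation}
In such limits, $r$ runs over the integers. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{AY}}]\label{thm:main}
Let $\psi\in Y_0$ be an ergodic map. The limit
\[
\overline{\psi^*}\omega(\lambda):=\lim_{r\to\infty}\fint_{B_r}\psi^*\omega(\lambda)\ud g
\]
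exists for every $k\ge0$, $\omega\in C^k(\h)$, and left-invariant $k$--vector field $\lambda\in\wedge^k\g$. It defines a chain map $\overline{\psi^*}\from C^*(\h)\to C^*(\g)$, and the induced map $H^*(\h)\to H^*(\g)$ is a homomorphism of real algebras. This homomorphism is bijective whenever $\psi$ is a quasi-isometry.
\end{thm}

The theorem has two companions. The first supplies ergodic maps, and the second contains the results of Shalom, Sauer, and Gotfredsen--Kyed.

\begin{prop}[{\cite[Proposition 1.2]{AY}}]\label{prop:exist}
For every $f\in Y_0$, the set $K_f$ contains an ergodic map. This map is a quasi-isometry, or a quasi-isometric embedding, if $f$ is one.
\end{prop}

\begin{thm}[{\cite[Theorem 1.3]{AY}}]\label{thm:qi}
If $G$ and $H$ are quasi-isometric, then one can find a smooth Lipschitz quasi-isometry $\phi\from G\to H$ and a left-invariant mean $M$ on $L^\infty(G;\R)$ for which the formula $\overline{\phi^*}\omega(\lambda):=M(\phi^*\omega(\lambda))$ induces an algebra isomorphism $H^*(\h)\to H^*(\g)$.
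\end{thm}

We keep the framework of \cite{AY}. Like Antonelli and Young, we pull a form back by all the maps in an orbit closure at once, integrate against an ergodic measure, and conclude with Poincar\'e duality and a dimension count. The use of invariant measures on spaces of quasi-isometries goes back to \cite{Shalom}. We replace each of the three substantial steps within this framework.

\emph{Multiplicativity.} In \cite{AY}, as in \cite{Sauer,GK}, this rests on the vanishing of reduced cohomology with unitary coefficients, a theorem of Blanc \cite{Blanc}. Antonelli and Young transfer that theorem to forms using the van Est isomorphism and Fr\'echet modules of smooth vectors. We prove the required product formula directly in Lemma~\ref{lem:product}, by comparing left translation, which is bounded, with conjugation, which is polynomial. The closest earlier argument we know is that of Bader, Rosendal, and Sauer \cite[Theorem 2]{BRS}, who average over a centralizer and use that inner automorphisms act trivially on cohomology. We use both of these ideas. Their induction for nilpotent groups is limited to degree one, while the related induction in all degrees in \cite[Theorem 4.10]{KP} uses a spectral sequence. The role of unipotence is analogous to its role in Dixmier's vanishing theorem \cite{Dixmier}.

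\emph{The volume class.} In \cite{AY}, the average Jacobian of a quasi-isometry is shown to be nonzero using asymptotic cones, local degrees, the area formula, and volume estimates for annuli. We use instead one application of the mass transport principle, a device borrowed from percolation theory \cite{BLPS}.

\emph{Smoothing.} In place of a triangulation and a center-of-mass mollifier, we use the familiar device of iterated two-point interpolation.

Neither of our proofs of the two theorems uses Proposition~\ref{prop:exist} or a pointwise ergodic theorem. We include that proposition for completeness, with the argument of \cite{AY}.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} lists the standard facts we use, and Section~\ref{sec:ergodic} describes the orbit closures $K_f$. In Section~\ref{sec:pullback} we attach a chain map $\Phi_\mu\from C^*(\h)\to C^*(\g)$ to each ergodic measure $\mu$ on $K_f$. In Section~\ref{sec:product} we prove that $\Phi_\mu$ is multiplicative on cohomology. In Section~\ref{sec:qi} we prove that it is bijective on cohomology when $f$ is a quasi-isometry, and we deduce Theorems~\ref{thm:main} and~\ref{thm:qi}.

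\section{Preliminaries}\label{sec:prelim}

We orient $G$ and $H$ and denote their volume forms by $\vol_G$ and $\vol_H$. Left and right translations are written $l_g(x)=gx$ and $r_g(x)=xg$. The map $\exp\from\g\to G$ is a diffeomorphism, with inverse $\log$. The Riemannian measure, written $\dd g$ or $|\cdot|$, is invariant under left translations, right translations, and inversion, and $|B_r|$ grows at most polynomially. We need three further standard facts.

\begin{enumerate}
\item[(F1)] \emph{Poincar\'e duality} \cite{Koszul}. If $n=\dim G$, then $[\vol_G]$ is a basis of $H^n(\g)$, and the product $H^k(\g)\times H^{n-k}(\g)\to H^n(\g)$ is a perfect pairing.
\item[(F2)] \emph{Compactly supported de Rham cohomology} \cite[Chapter V]{GHV}. We have $H^k_c(\R^n)=0$ for $k\ne n$, and integration identifies $H_c^n(\R^n)$ with $\R$. Smooth proper maps joined by a smooth proper homotopy induce the same map on $H_c^*$.
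\item[(F3)] \emph{Ergodic measures} \cite[Chapter 8]{EW}. Since $G$ is amenable, every continuous action of $G$ on a nonempty compact metrizable space has an ergodic invariant probability measure $\mu$. Ergodicity means that the $G$--invariant elements of $L^2(\mu)$ are the constants.
\end{enumerate}

We use the mean ergodic theorem in the following form \cite{AB}.

\begin{lemma}\label{lem:mean}
Let a group $N$ act on a real Hilbert space by orthogonal operators $U_g$, and let $P$ be the orthogonal projection onto the fixed vectors. For every vector $v$, the difference $v-Pv$ lies in the closed linear span $W$ of $\{U_gv-v:g\in N\}$.
\end{lemma}
\begin{proof}
The set $v+W$ is the closed affine hull of the orbit of $v$, so it is $N$--invariant. Its unique point $v_0$ of least norm is therefore fixed. Since $W$ is orthogonal to all fixed vectors, $v_0=Pv$.
\end{proof}

\section{Ergodic maps}\label{sec:ergodic}

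A smooth map $f\from G\to H$ has \emph{bounded derivatives} if each entry of the matrix of $Df$ in left-invariant frames is bounded, and so is each iterated derivative of these entries along left-invariant vector fields. Such a map is Lipschitz. We give $Y_0$ the metrizable topology of $C^\infty$ convergence on compact sets, for which the action of $G$ is continuous. All the maps $f\cdot g$ obey the same derivative bounds as $f$, so $K_f$ is compact by the Arzel\`a--Ascoli theorem.

A map $f\from G\to H$ is an \emph{$(L,C)$--quasi-isometric embedding} if
\begin{equation}\label{eq:qi}
L^{-1}d(x,x')-C\le d(f(x),f(x'))\le L\,d(x,x')+C\qquad\text{for all }x,x'\in G.
\end{equation}
It is an \emph{$(L,C)$--quasi-isometry} if, in addition, every $h\in H$ is within distance $C$ of some $f(x)$.

\begin{lemma}\label{lem:hull}
If $f\in Y_0$ is an $(L,C)$--quasi-isometric embedding, then so is every $y\in K_f$, and for each bounded $S\subset H$ the sets $y^{-1}(S)$, $y\in K_f$, lie in a common ball. If $f$ is an $(L,C)$--quasi-isometry, then so is every $y\in K_f$.
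\end{lemma}
\begin{proof}
Both conditions pass to the translates $f\cdot g$, and \eqref{eq:qi} passes to limits. The claim about $S$ follows from \eqref{eq:qi} and $y(e)=e$. Finally, if $y_i\to y$ in $K_f$ and $d(y_i(x_i),h)\le C$, then $(x_i)$ is bounded, and any accumulation point $x$ satisfies $d(y(x),h)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\mu$ be an ergodic measure on $K_f$. By \cite[Theorem 1.1]{Breuillard}, $|B_r|/r^Q$ has a positive finite limit for some $Q$. So the balls form a symmetric F{\o}lner sequence that is tempered, meaning that $|\bigcup_{k<r}B_k^{-1}B_r|/|B_r|$ is bounded. For such a sequence, the pointwise ergodic theorem \cite[Theorem 1.2]{Lindenstrauss} states that for each $A\in L^1(\mu)$ we have $\fint_{B_r}A(y\cdot g)\ud g\to\int A\ud\mu$ for almost every $y$. Applying this to a countable dense subset of $C(K_f)$ shows that almost every $y$ is an ergodic map. Lemma~\ref{lem:hull} gives the second assertion.
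\end{proof}

\section{The averaged pullback map}\label{sec:pullback}

Fix $f\in Y_0$ and an ergodic invariant probability measure $\mu$ on $K=K_f$. The group $G$ acts orthogonally on $E:=L^2(K,\mu;\R)$ by $(U_gv)(y):=v(y\cdot g)$, and $U_gU_{g'}=U_{gg'}$.

We consider $E$--valued forms on $G$, that is, forms whose coefficients are smooth maps $G\to E$. The usual identities for $\dd$, pullbacks, and contractions hold for these forms, since they can be checked after taking inner products with vectors of $E$. Bounded operators on $E$ act on the coefficients and commute with these operations. We call an $E$--valued form $\alpha$ \emph{equivariant} if
\[
l_g^*\alpha=U_g\alpha\qquad\text{for all }g\in G.
\]
Given two $E$--valued forms, let $\langle\alpha\wedge\beta\rangle$ be the real form obtained by taking their wedge product and multiplying coefficients with the inner product of $E$. Then
\begin{equation}\label{eq:leibniz}
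\dd\langle\alpha\wedge\beta\rangle=\langle\dd\alpha\wedge\beta\rangle+(-1)^{\deg\alpha}\langle\alpha\wedge\dd\beta\rangle.
\end{equation}
If $\alpha$ and $\beta$ are equivariant, then $\langle\alpha\wedge\beta\rangle$ is left-invariant, because the $U_g$ are orthogonal. The constant function $1\in E$ is a closed equivariant $0$--form, so the \emph{average}
\[
\overline\alpha:=\langle\alpha\wedge1\rangle=\int_K\alpha\ud\mu
\]
defines a chain map from equivariant forms to $C^*(\g)$.

Now let $\omega\in C^*(\h)$. The coefficients of $(y^*\omega)_x$ and all their derivatives in $x$ are continuous in $(y,x)\in K\times G$. As $K$ is compact, these coefficients are smooth maps from $G$ to $C(K)$, and hence to $E$. Thus the family $(y^*\omega)_{y\in K}$ is an $E$--valued form $T\omega$, and $\dd T\omega=T\dd\omega$. This is the universal pullback of \cite[Lemma 4.1]{AY}, viewed in $L^2$. It is equivariant, because the left-invariance of $\omega$ gives
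\begin{equation}\label{eq:equiv}
(y\cdot g)^*\omega=l_g^*\,y^*\omega.
\end{equation}
We obtain a chain map
\[
\Phi_\mu\from C^*(\h)\to C^*(\g),\qquad \Phi_\mu\omega:=\overline{T\omega}=\int_K y^*\omega\ud\mu(y).
\]
For $\omega\in C^k(\h)$ and $\lambda\in\wedge^k\g$, define $A_{\omega,\lambda}\in C(K)$ by $A_{\omega,\lambda}(y):=(y^*\omega)_e(\lambda)$. Then
\begin{equation}\label{eq:coeff}
(y^*\omega)_g(\lambda)=A_{\omega,\lambda}(y\cdot g)
\qquad\text{and}\qquad
\Phi_\mu\omega(\lambda)=\int_KA_{\omega,\lambda}\ud\mu.
\end{equation}

\section{Averages and cohomology}\label{sec:product}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:product}
If $\alpha$ and $\beta$ are closed equivariant forms, then $\langle\alpha\wedge\beta\rangle$ and $\overline\alpha\wedge\overline\beta$ define the same class in $H^*(\g)$.
\end{lemma}

\begin{cor}\label{cor:hom}
The map $\Phi_\mu$ induces an algebra homomorphism $H^*(\h)\to H^*(\g)$.
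\end{cor}
\begin{proof}
Clearly $\Phi_\mu1=1$. For closed $\omega,\eta\in C^*(\h)$ we have
\[
\Phi_\mu(\omega\wedge\eta)=\int_Ky^*\omega\wedge y^*\eta\ud\mu(y)=\langle T\omega\wedge T\eta\rangle,
\]
and by the lemma this is cohomologous to $\Phi_\mu\omega\wedge\Phi_\mu\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $q=\deg\beta$. Choose a linear map $\pi\from\wedge^*\g^*\to H^*(\g)$ that sends each closed form to its class, and consider the bounded linear map
\[
\Lambda\from E\otimes\wedge^q\g^*\to H^*(\g),\qquad\Lambda(b):=\pi\langle\alpha_e\wedge b\rangle.
\]
If $\gamma$ is a closed equivariant $q$--form, then $\Lambda(\gamma_e)$ is the class of $\langle\alpha\wedge\gamma\rangle$.

Right translation of $\gamma$ does not change this class. Indeed, the flow of a left-invariant field $X$ is $r_{\exp tX}$, so Cartan's formula gives
\[
r_{\exp X}^*\gamma-\gamma=\dd\int_0^1r_{\exp tX}^*\,\iota_X\gamma\ud t.
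\]
The integral is an equivariant form, since $\iota_X$ and right translations commute with left translations. By \eqref{eq:leibniz},
\begin{equation}\label{eq:right}
\Lambda\big((r_g^*\gamma)_e\big)=\Lambda(\gamma_e)\qquad\text{for all }g\in G.
\end{equation}

Let $G=G_1\supset\dots\supset G_{s+1}=\{e\}$ be the lower central series, with $G_j=\exp\g_j$. Let $P_j$ be the orthogonal projection of $E$ onto the space $E_j$ of $G_j$--fixed vectors. Since $G_j$ is normal, $P_j$ commutes with every $U_g$, so $P_j\beta$ is closed and equivariant. We claim that
\begin{equation}\label{eq:step}
\Lambda(P_{j+1}\beta_e)=\Lambda(P_j\beta_e)\qquad\text{for }1\le j\le s.
\end{equation}

Let $\gamma:=P_{j+1}\beta$ and $g\in G_j$. Because $[G,G_j]=G_{j+1}$, the operator $U_g$ commutes on $E_{j+1}$ with the whole action of $G$. Hence the closed form $U_g\gamma=l_g^*\gamma$ is again equivariant, and \eqref{eq:right} applies to it. Its right translate $r_{g^{-1}}^*l_g^*\gamma$ is the pullback of $\gamma$ by the conjugation $x\mapsto gxg^{-1}$, which fixes $e$ and has differential $\Ad_g$ there. Therefore
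\begin{equation}\label{eq:key}
\Lambda(U_g\gamma_e)=\Lambda\big(\gamma_e\circ\wedge^q\Ad_g\big)\qquad\text{for all }g\in G_j.
\end{equation}

Put $g=\exp tX$ with $X\in\g_j$. The left side of \eqref{eq:key} is bounded in $t$, because $U_g$ is orthogonal. The right side is a polynomial in $t$, because $\Ad_g=e^{t\ad X}$ and $\ad X$ is nilpotent. So both sides are constant, and
\[
\Lambda(U_g\gamma_e-\gamma_e)=0\qquad\text{for all }g\in G_j.
\]
Lemma~\ref{lem:mean}, applied to $G_j$ acting on the first factor of $E\otimes\wedge^q\g^*$, now gives $\Lambda(\gamma_e-P_j\gamma_e)=0$. Since $P_jP_{j+1}=P_j$, this proves \eqref{eq:step}.

Finally, $P_{s+1}$ is the identity, and $P_1v=\int v\ud\mu$ by ergodicity. Thus
\[
\big[\langle\alpha\wedge\beta\rangle\big]=\Lambda(P_{s+1}\beta_e)=\Lambda(P_1\beta_e)=\big[\overline\alpha\wedge\overline\beta\big].\qedhere
\]
\end{proof}

\section{Quasi-isometries and cohomology}\label{sec:qi}

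Bijectivity follows from two lemmas, which we state first and prove afterwards.

\begin{lemma}\label{lem:smooth}
Every quasi-isometry $G\to H$ lies at bounded distance from an element of $Y_0(G,H)$.
\end{lemma}

\begin{lemma}\label{lem:volume}
Let $f\in Y_0$ be a quasi-isometry and let $\mu$ be an ergodic measure on $K_f$. Then $\dim G=\dim H$, and $\Phi_\mu\vol_H$ is a nonzero multiple of $\vol_G$.
\end{lemma}

\begin{cor}\label{cor:iso}
For such $f$ and $\mu$, the map $\Phi_\mu\from H^*(\h)\to H^*(\g)$ is an isomorphism of algebras.
\end{cor}
\begin{proof}
Let $0\ne a\in H^k(\h)$. By (F1), there is a class $b$ with $a\wedge b=[\vol_H]$. By Corollary~\ref{cor:hom} and Lemma~\ref{lem:volume}, $\Phi_\mu a\wedge\Phi_\mu b=\Phi_\mu[\vol_H]\ne0$. So $\Phi_\mu$ is injective.

By Lemma~\ref{lem:smooth} with the groups exchanged, $Y_0(H,G)$ also contains a quasi-isometry, and by (F3) its orbit closure carries an ergodic measure. The same argument then embeds $H^*(\g)$ in $H^*(\h)$. The two spaces thus have the same finite dimension, and $\Phi_\mu$ is onto.
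\end{proof}

Both proofs below use the interpolation
\[
[a,b]_t:=a\exp\big(t\log(a^{-1}b)\big)
\]
between two points of $G$ or of $H$. It is smooth in $(a,b,t)$, and it satisfies $[a,b]_0=a$, $[a,b]_1=b$, and $[ca,cb]_t=c[a,b]_t$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $f\from G\to H$ satisfy \eqref{eq:qi}. Enumerate a maximal $1$--separated subset $x_1,x_2,\dots$ of $G$, and choose a smooth function $\chi\from G\to[0,1]$ that equals $1$ on $B_1$ and vanishes outside $B_2$. Define
\[
F_0(x):=e,\qquad F_i(x):=\big[F_{i-1}(x),f(x_i)\big]_{\chi(x_i^{-1}x)}.
\]
On a bounded set only finitely many steps change anything, so the $F_i$ stabilize to a smooth map $F$.

Fix $p\in G$ and choose $i_0$ with $d(p,x_{i_0})<1$. Near $p$, the map $F_{i_0}$ is the constant $f(x_{i_0})$, whatever the earlier steps were. Let $i_1<\dots<i_k$ be the indices $i>i_0$ with $d(p,x_i)\le3$. No other later step changes the map near $p$, and $k\le|B_4|/|B_{1/3}|$ by separation. Set $a_m:=p^{-1}x_{i_m}$ and $b_m:=f(p)^{-1}f(x_{i_m})$. For $x$ near $e$, we then have $f(p)^{-1}F(px)=S_k$, where
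\[
S_0:=b_0,\qquad S_m:=[S_{m-1},b_m]_{\chi(a_m^{-1}x)}.
\]
For each of the finitely many possible $k$, the expression $S_k$ is a fixed smooth function of $x$ and of the parameters $a_m,b_m$. These parameters lie in the compact balls of radii $3$ and $3L+C$. Hence the value of $S_k$ at $x=e$, and each of its $x$--derivatives there, is bounded independently of $p$. This says that $F$ is at bounded distance from $f$ and has bounded derivatives. The map $x\mapsto F(x)F(e)^{-1}$ has the same two properties and lies in $Y_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Suppose that $f$ is an $(L,C)$--quasi-isometry, and write $K=K_f$. By Lemma~\ref{lem:smooth}, $f$ has a smooth quasi-inverse $f'$. The homotopy $[x,f'(f(x))]_t$, $0\le t\le1$, from the identity to $f'\circ f$ moves points a bounded distance, so it is proper. The same holds for $f\circ f'$. By (F2), $f^*\from H_c^*(H)\to H_c^*(G)$ is an isomorphism. Consequently $\dim G=\dim H$, and there is a number $\delta\ne0$ such that
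\begin{equation}\label{eq:degree}
\int_Gy^*(u\,\vol_H)=\delta\int_Hu\ud h\qquad\text{for all }u\in C_c^\infty(H)
\end{equation}
holds for $y=f$. Translations preserve orientation, so \eqref{eq:degree} holds for every $y\in f\cdot G$. For fixed $u$, the forms on the left are supported in a common ball by Lemma~\ref{lem:hull}. We may therefore pass to limits, and \eqref{eq:degree} holds for every $y\in K$.

Define $J\in C(K)$ by $(y^*\vol_H)_e=J(y)(\vol_G)_e$. By \eqref{eq:equiv}, the Jacobian of $y$ at $x$ is $J(y\cdot x)$, and $\Phi_\mu\vol_H=\big(\int J\ud\mu\big)\vol_G$. We must show that $\int J\ud\mu\ne0$.

To each $y\in K$ we attach a partition of unity on $H$ indexed by the points of $G$. Choose a nonnegative $\rho\in C_c^\infty(H)$ that is positive on the closed ball of radius $C$ about $e$, and let
\[
u_y(x,h):=\frac{\rho(y(x)^{-1}h)}{\int_G\rho(y(z)^{-1}h)\ud z},\qquad x\in G,\ h\in H.
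\]
By Lemma~\ref{lem:hull}, the denominator is positive, and for $h$ in a bounded set it is an integral over a fixed ball. So $u_y(x,h)$ is continuous in $(y,x,h)$, and it is smooth and compactly supported in $h$. By construction,
\begin{equation}\label{eq:partition}
\int_Gu_y(x,h)\ud x=1,\qquad u_{y\cdot g}(x,h)=u_y\big(gx,y(g)h\big).
\end{equation}
Define the signed mass sent from $x$ to $x'$ by
\[
m(x,x'):=\int_Ku_y\big(x,y(x')\big)\,J(y\cdot x')\ud\mu(y).
\]
Substituting $y\cdot g$ for $y$ and using \eqref{eq:partition} and the invariance of $\mu$, we get $m(x,x')=m(gx,gx')$. In particular $m(x,e)=m(e,x^{-1})$. Since Haar measure is invariant under inversion, the mass received at $e$ equals the mass sent from $e$:
\[
\int_Gm(x,e)\ud x=\int_Gm(e,x)\ud x.
\]
On both sides the integrand is continuous and compactly supported on $G\times K$, so we may integrate in $x$ first. By \eqref{eq:partition}, the left side is $\int_KJ\ud\mu$. By \eqref{eq:degree}, the right side is
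\[
\int_K\int_Gy^*\big(u_y(e,\cdot)\,\vol_H\big)\ud\mu(y)=\delta\int_K\int_Hu_y(e,h)\ud h\ud\mu(y).
\]
This is nonzero, because $u_y\ge0$ and $u_y(e,e)>0$.
\end{proof}

It remains to identify $\Phi_\mu$ with the averages in the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f=\psi$ and let $\mu$ be its limit measure. By \eqref{eq:ergodic} and \eqref{eq:coeff}, the limit defining $\overline{\psi^*}\omega(\lambda)$ exists and equals $\Phi_\mu\omega(\lambda)$. So $\overline{\psi^*}=\Phi_\mu$, and Corollaries~\ref{cor:hom} and~\ref{cor:iso} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
By Lemma~\ref{lem:smooth} and (F3), there are a quasi-isometry $f\in Y_0$ and an ergodic measure $\mu$ on $K_f$. Polynomial growth gives radii $r_i\to\infty$ with $|B_{r_i+1}|/|B_{r_i}|\to1$. Since $B_1$ generates $G$, the balls $D_i:=B_{r_i}$ satisfy
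\[
|gD_i\mathbin\triangle D_i|+|D_ig\mathbin\triangle D_i|=o(|D_i|)\qquad\text{for every }g\in G.
\]
The operators $v\mapsto\fint_{D_i}U_xv\ud x$ on $E$ have norm at most $1$, fix the constants, and tend to zero on each vector $U_gv-v$. By Lemma~\ref{lem:mean}, they converge strongly to $v\mapsto\int v\ud\mu$.

The functions $A_{\omega,\lambda}$ span a finite-dimensional space, so along a subsequence their averages all converge almost everywhere. After passing to this subsequence, \eqref{eq:coeff} gives a $\phi\in K_f$ such that
\[
\lim_{i\to\infty}\fint_{D_i}\phi^*\omega(\lambda)\ud g=\Phi_\mu\omega(\lambda)\qquad\text{for all $\omega$ and $\lambda$}.
\]
This $\phi$ is smooth and Lipschitz, and it is a quasi-isometry by Lemma~\ref{lem:hull}. Let $M$ be the limit of the averages over $D_i$ along a nonprincipal ultrafilter. Then $M$ is a left-invariant mean on $L^\infty(G;\R)$, and $\overline{\phi^*}=\Phi_\mu$. Corollary~\ref{cor:iso} completes the proof.
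\end{proof}

\end{document}
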